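\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vo}{{\bf o}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\even}{{\rm even}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{The quantum non-linear Schr\"odinger equation with $\delta$-type
impurity: a counterexample and a short proof of a corrected solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caudrelier, Mintchev and Ragoucy proposed a Rosales series as the exact
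solution of the nonlinear Schr\"odinger equation with a delta impurity. We show
that their main theorem is false as stated: both the classical and the quantum
field can be discontinuous at the impurity. The construction works, with the
same reflection and transmission coefficients, if the half-line labels are
summed and Yang's matrix is used as exchange factor. The equation then contains
a term coupling $x$ to $-x$. We give a short proof of this corrected statement,
in which a telescoping sum identifies the series with the canonical Bose field.
\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger (NLS) model is one of the few interacting theories
whose quantum field is known explicitly. On the line, the field is obtained by
inserting Zamolodchikov--Faddeev operators in the classical series of Rosales
\cite{Ros,CTW,Dav}. The method was extended to the half-line in \cite{GLM}.
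Caudrelier, Mintchev and Ragoucy \cite{CMR} then applied it to a $\delta$
impurity, using the reflection--transmission (RT) algebra of \cite{RT}. Their
main result \cite[Theorem 3.9]{CMR} states that the resulting field obeys the
NLS equation and the matching conditions at the impurity. Its classical version
is \cite[Theorem 2.2]{CMR}.

Our aim was a simpler proof of this result. \emph{There is no proof at full
strength, because both theorems are false.} The quantum one fails between one-
and two-particle states, for every coupling $g>0$ and impurity strength
$\eta\ge0$. The classical one fails at first order in $g$ for every $\eta>0$.
We have not found these failures recorded in the literature.

We prove two substitutes. The main one, theorem \ref{main}, keeps an explicit
Rosales series, the canonical commutation relations, the cyclic vacuum and the
impurity conditions, but its equation has an additional mirror interaction. The
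other, proposition \ref{forms}, keeps the original equation and gives up the
explicit series.

Mirror interactions are familiar from the Bethe ansatz \cite{Gau,CC}. After
folding, the model of theorem \ref{main} is a two-component case of the
half-line models of \cite{MRS}, where its series solution is stated. That paper
refers to \cite{GLM} for proofs, and \cite{GLM} refers for its central lemma to
the order by order computation of Davies \cite{Dav}. Our contribution here is
therefore the proof. It never commutes an annihilator past a creator and needs
no defect generators. We cut off all positions at $z$ and observe that the
$z$-derivative of the series telescopes. The exchange relation used in this step
is the integral-reflection formula of Gutkin \cite{Gut}, whose intertwining
operators were related to the quantum inverse method in \cite{DG}. Our
completeness argument adapts that of Heckman and Opdam \cite{HO}.

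Section \ref{cl} treats the classical problem and section \ref{qu} the quantum
one, each with the counterexample first. Section \ref{sc} gives the scattering
theory and section \ref{di} our conclusions. The corrected classical theorem is
proved in the appendix. No result of \cite{CMR} is used.

\section{The classical model with impurity\label{cl}}

\subsection{The model and its folded form}

Throughout, $g\ge0$ and $\eta\ge0$.

\begin{defi}\label{imp}
A function $\Phi(t,x)$, $x\ne0$, satisfies the impurity conditions if it tends
to zero as $x\to\pm\infty$ and
\begin{equation}\label{bc}
\Phi(t,0^+)=\Phi(t,0^-),\qquad
\partial_x\Phi(t,0^+)-\partial_x\Phi(t,0^-)=2\eta\,\Phi(t,0^+).
\end{equation}
\end{defi}
We consider two equations for $x\neq0$, that of \cite{CMR} and its mirror
version:
\begin{align}
(i\partial_t+\partial_x^2)\Phi(t,x)&=2g\,|\Phi(t,x)|^2\Phi(t,x),\label{nls}\\
(i\partial_t+\partial_x^2)\Phi(t,x)&=
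2g\,\big(|\Phi(t,x)|^2+|\Phi(t,-x)|^2\big)\Phi(t,x).\label{mirror}
\end{align}

We fold the line by setting $u_\alpha(t,x)=\Phi(t,\alpha x)$ for $x>0$ and
$\alpha=\pm$. Let $\sigma$ exchange the two components of $\CC^2$. Its
eigenvectors are $\ve=(1,1)$ and $\vo=(1,-1)$. Then (\ref{bc}) reads
\begin{equation}\label{fbc}
(1-\sigma)u=0,\qquad(1+\sigma)\partial_xu=2\eta u\qquad\text{at }x=0.
\end{equation}
Likewise, a momentum $p$ carrying the label $\alpha$ in \cite{CMR} is replaced
by $k=\alpha p$. The coefficients $T(k)=k/(k+i\eta)$ and
$R(k)=-i\eta/(k+i\eta)$ combine into
\begin{equation}
B(k)=R(k)+T(k)\sigma=\frac{k\sigma-i\eta}{k+i\eta},
\end{equation}
and the reflection--transmission relation for data
$\lambda=(\lambda_+,\lambda_-)$ becomes
\begin{equation}\label{rt}
\lambda(k)=B(k)\lambda(-k).
\end{equation}

\subsection{Two Rosales series}

Every momentum integral is taken with the measure $dk/2\pi$, which we omit. Put
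\begin{equation}
E_n=\frac{\exp\big(i\sum_{j=0}^n(q_jx-q_j^2t)-i\sum_{j=1}^n(p_jx-p_j^2t)\big)}
{\prod_{j=1}^n(p_j-q_{j-1})(p_j-q_j)}.
\end{equation}
The field of \cite{CMR} is $u=\sum_n(-g)^nu^{(n)}$ with
\begin{equation}\label{sep}
u_\alpha^{(n)}=\int E_n\,
\bar\lambda_\alpha(p_1)\cdots\bar\lambda_\alpha(p_n)\,
\lambda_\alpha(q_n)\cdots\lambda_\alpha(q_0).
\end{equation}
We call this the \emph{separated} series. The \emph{contracted} series has
instead
\begin{equation}\label{con}
u_\alpha^{(n)}=\sum_{\beta_1,\dots,\beta_n=\pm}\int E_n\,
\bar\lambda_{\beta_1}(p_1)\cdots\bar\lambda_{\beta_n}(p_n)\,
\lambda_{\beta_n}(q_n)\cdots\lambda_{\beta_1}(q_1)\lambda_\alpha(q_0).
\end{equation}
Classically, $\lambda$ is a Schwartz function and the integrals are principal
values, as in \cite{GLM}. Both series converge for small $g$ (see the appendix).
We shall use the transform
\begin{equation}\label{cauchy}
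(\cC f)(p)={\rm p.v.}\!\int\frac{f(q)}{p-q},\qquad
\cC(kf)(p)=p\,(\cC f)(p)-\int f .
\end{equation}
It maps odd functions to even ones.

Theorem 2.2 of \cite{CMR} asserts that the separated series satisfies (\ref{bc})
when, before folding,
\[
\lambda_\pm(k)=\mu_\pm(k)+T(\pm k)\mu_\mp(k)+R(\pm k)\mu_\pm(-k),
\]
\[
\mu_\pm(k)=\pm\frac{\mu_0(\pm k)+(k\mp i\eta)\mu_1(k)}{k\mp i\eta+1},
\]
for any Schwartz functions $\mu_0,\mu_1$ with $\mu_1$ even.

\begin{prop}\label{clfalse}
Let $\eta>0$, $h(k)=ke^{-k^2}$, $\mu_0=\frac12((k-i\eta)^2-1)h$ and $\mu_1=0$.
For all small $g>0$, the separated series at $t=0$ is discontinuous at the
impurity.
\end{prop}
\prf Substitution gives $\mu_\pm=\frac12(k-1\mp i\eta)h$ and
$\lambda_\pm=2\mu_\pm$. After folding, $\lambda_\alpha=(k-\alpha-i\eta)h$. Since
$h$ is odd, $u^{(0)}_\alpha(0,0)=\int kh$ is independent of $\alpha$, and
$\cC\lambda_\alpha=(p-\alpha-i\eta)\cC h$. Hence
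\[
u^{(1)}_\alpha(0,0)=\int\bar\lambda_\alpha(\cC\lambda_\alpha)^2
=\int\big((p-\alpha)^2+\eta^2\big)(p-\alpha-i\eta)\,h\,(\cC h)^2 .
\]
Only the odd part $p^3+(3+\eta^2+2i\alpha\eta)p$ of the polynomial contributes,
so
\[
u_+(0,0)-u_-(0,0)=-4i\eta g\int p^2e^{-p^2}(\cC h)^2+O(g^2).
\]
The integral is positive, because $\cC h$ is real and not identically zero.
\finprf

The contracted series needs no special choice of data.

\begin{theo}\label{cltrue}
Let $\lambda$ be any Schwartz solution of (\ref{rt}) with
$g\sup|\lambda|^2<4$. The contracted series solves (\ref{mirror}) and satisfies
the impurity conditions.
\end{theo}
The proof, a parity argument, is in the appendix.

\section{Quantization\label{qu}}

The quantum series are obtained from (\ref{sep}) and (\ref{con}) by replacing
$\lambda,\bar\lambda$ with operators $a,a^\dagger$, in the order written, and
each denominator $p-q$ with $p-q-i0$. This is the folded form of the
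prescription $-i\alpha\varepsilon$ of \cite{CMR}. The series are understood as
quadratic forms, and they terminate on finite-particle vectors.

\subsection{The field built on the RT algebra}

Let $P$ be the flip of $\CC^2\otimes\CC^2$ and $S(k)=(k-ig)/(k+ig)$. In folded
variables, the one- and two-particle spaces of \cite{CMR} are defined by
$\varphi(k)=B(k)\varphi(-k)$ and
\begin{equation}\label{old}
\psi(k_1,k_2)=S(k_1-k_2)P\,\psi(k_2,k_1)=(1\otimes B(k_2))\,\psi(k_1,-k_2).
\end{equation}
Up to a positive factor depending on the particle number, $a_\alpha(k)$ sets the
first label equal to $\alpha$ and the first momentum equal to $k$.

\begin{theo}\label{qfalse}
For all $g>0$ and $\eta\ge0$ there are smooth, compactly supported
$\varphi,\psi$ in these spaces for which the separated series satisfies
\[
\langle\varphi,\Phi(0,0^+)\psi\rangle=-\langle\varphi,\Phi(0,0^-)\psi\rangle\ne0 .
\]
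Thus the continuity condition in \cite[Theorem 3.9]{CMR} fails.
\end{theo}
\prf Write $\rho(k)=k-i\eta$. Take real odd functions
$f,h_1,h_2\in C_0^\infty(\RR)$, with $h_1,h_2$ supported in $[-1,1]$ and $f$
supported outside this interval. Set $\varphi=f\,\vo$ and
$\psi=\chi\,\ve\otimes\ve$, where
\[
\chi=\rho(k_1)\rho(k_2)\big((k_1-ig)^2-k_2^2\big)
\big(h_1(k_1)h_2(k_2)-h_2(k_1)h_1(k_2)\big).
\]
These vectors are admissible, because $B\vo=-\vo$, $B\ve=(\rho/\bar\rho)\ve$ and
$(k_1-ig)^2-k_2^2=(k_1-k_2-ig)(k_1+k_2-ig)$.

The term of order zero in $\langle\varphi,u_\alpha\psi\rangle$ vanishes, since
$\vo\perp\ve$. The terms of order two and higher contain at least three
annihilators and vanish too. Therefore
\begin{equation}\label{elem}
\langle\varphi,u_\alpha(0,0^+)\psi\rangle=-\alpha\,c\,g\int fA,\qquad
A(p)=\iint\frac{\chi(q_0,q_1)}{(p-q_0)(p-q_1)},
\end{equation}
with a normalization constant $c>0$. No denominator vanishes on the supports.

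Let $G_j=\cC h_j$ and $M_j=\int kh_j$. By (\ref{cauchy}),
\[
\cC(\rho h_j)=\rho G_j,\qquad \cC(k\rho h_j)=p\rho G_j-M_j,\qquad
\cC(k^2\rho h_j)=\rho\,(p^2G_j-M_j).
\]
Put $D=M_2G_1-M_1G_2$, a real even function. The terms $k_1^2$, $-k_2^2$,
$-2igk_1$ and $-g^2$ in $\chi$ contribute $\rho^2D$, $\rho^2D$, $-2ig\rho D$
and $0$ to $A$. Thus
\[
A=2(p-i\eta)(p-i\eta-ig)D,\qquad \int fA=-2i(2\eta+g)\int pfD .
\]
Choose $h_1,h_2$ with $M_1=0$, $M_2=1$ and $\int k^3h_1\ne0$. Then
$D(p)\sim p^{-4}\int k^3h_1$ at infinity. Taking for $f$ the odd extension of a
bump at large $p$ makes $\int pfD\ne0$.
\finprf

\textbf{Remark:} The example depends neither on the pole prescription nor on the
normalization of $a$. The proof in \cite{CMR} claims that every matrix element
of the field equals one between the vacuum and a one-particle state, and
(\ref{elem}) rules this out. An earlier error is \cite[Theorem 3.1]{CMR}. For
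$n=1$ it declares two subspaces to be dense which, by \cite[Lemma 3.2]{CMR}, are
orthogonal to each other.

\subsection{Fock space and wave functions}

From now on we use the contracted series, and we replace $S(k)P$ in (\ref{old})
by
\begin{equation}
Y(k)=\frac{kP-ig}{k+ig}.
\end{equation}
The two matrices agree on symmetric tensors.

Let $W$ be the group of signed permutations of $\RR^n$, with chamber
$\Gamma=\{x_1>\dots>x_n>0\}$. It is generated by the reflections $w_i$ in the
walls $\theta_i\cdot x=0$. To each wall we attach an involution $\tau_i$ of
$(\CC^2)^{\otimes n}$ and a constant $c_i$:
\[
(\theta_i\cdot x,\ \tau_i,\ c_i)=
\begin{cases}(x_i-x_{i+1},\ P_{i,i+1},\ g),&i<n,\\
(x_n,\ \sigma_n,\ \eta),&i=n.\end{cases}
\]
On $L^2(\RR^n;(\CC^2)^{\otimes n})$ define the unitary involutions
\begin{equation}\label{pi}
(\pi(w_i)\psi)(k)=\frac{(\theta_i\cdot k)\tau_i-ic_i}{\theta_i\cdot k+ic_i}\,
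\psi(w_ik).
\end{equation}
They generate a representation $\pi$ of $W$. Indeed, non-adjacent generators
commute, and the other Coxeter relations are the Yang--Baxter equation
\cite{Yang} and the reflection equation \cite{Che},
\begin{align*}
Y_{12}(p)Y_{23}(p+q)Y_{12}(q)&=Y_{23}(q)Y_{12}(p+q)Y_{23}(p),\\
Y(p-q)B_2(p)Y(p+q)B_2(q)&=B_2(q)Y(p+q)B_2(p)Y(p-q).
\end{align*}
To check the second, clear denominators and note that each side is the other
read backwards. The only words whose value changes under reversal are
$P\sigma_2$ and $\sigma_2P$, and both have coefficient $-g\eta\,p(p+q)$.

Let $\cH^{(n)}$ be the space of $\pi$-invariant functions, with
$\|\psi\|^2=\int_\Gamma|\psi(k)|^2$, and let $\cH^{(0)}=\CC\Omega$. Let $\cD$
consist of the finite-particle vectors with Schwartz components. Some such
regularity is needed for pointwise values of the field to exist. The space $\cD$
is dense, because $\Pi=\sum_w\pi(w)$ preserves the Schwartz class. We set
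\[
(a_\alpha(k)\psi)(k_2,\dots,k_n)=\psi_\alpha(k,k_2,\dots,k_n),\qquad
a_\alpha(k)\Omega=0,
\]
\[
\psi_t=e^{-itH}\psi=e^{-it|k|^2}\psi,\qquad
\wh\psi(x)=\int e^{ik\cdot x}\psi(k),\qquad
b_\alpha(y)=\int e^{iky}a_\alpha(k).
\]
The operator $b_\alpha(y)$ preserves $\cD$. It fixes the first label and the
first argument of $\wh\psi$.

\begin{lem}\label{walls}
For $\psi\in\cD$ one has
\begin{equation}\label{wall}
(1-\tau_i)\wh\psi=0,\qquad(1+\tau_i)\,\theta_i\cdot\nabla\wh\psi=2c_i\wh\psi
\qquad\text{on }\theta_i\cdot x=0.
\end{equation}
Moreover, on $\cD$,
\begin{equation}\label{ex}
g\int_y^z b_\gamma(y+z-\xi)\,b_\beta(\xi)\,d\xi
=[b_\gamma(y),b_\beta(z)]=[b_\beta(y),b_\gamma(z)].
\end{equation}
\end{lem}
\prf Drop the index $i$ and write $\psi^w=\psi\circ w_i$. Invariance means
\begin{equation}\label{inv}
i(\theta\cdot k)(\psi-\tau\psi^w)=c\,(\psi+\psi^w).
\end{equation}
Applying $1-\tau$ gives $(i\theta\cdot k-c)(1-\tau)(\psi+\psi^w)=0$. So
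$(1-\tau)\wh\psi$ is odd under the reflection and vanishes on the wall. The
Fourier transform of (\ref{inv}), restricted to the wall, is the second
condition in (\ref{wall}).

Now take $i=1$ and suppress the variables $x_3,\dots,x_n$. We have
\[
\wh\psi(x_1,x_2)-P\wh\psi(x_2,x_1)
=g\int_{x_2}^{x_1}\wh\psi(\xi,x_1+x_2-\xi)\,d\xi ,
\]
since both sides vanish for $x_1=x_2$ and, by (\ref{inv}), have the same image
under $\partial_1-\partial_2$. The choices $(x_1,x_2)=(z,y)$ and $(y,z)$ give
(\ref{ex}).
\finprf

We use one standard fact about the free Schr\"odinger equation, Dollard's cone
formula \cite{Dol}: for every $f\in L^2(\RR^n)$,
\begin{equation}\label{cone}
\lim_{t\to\pm\infty}\int_\Gamma|\wh{f_t}(x)|^2dx=\int_{\pm\Gamma}|f(k)|^2 .
\end{equation}

\begin{lem}\label{unitary}
The map $U\psi=\wh\psi|_\Gamma$ is unitary from $\cH^{(n)}$ onto
$L^2(\Gamma;(\CC^2)^{\otimes n})$.
\end{lem}
\prf Let $\psi\in\cD\cap\cH^{(n)}$. By (\ref{wall}), the Hermitian product of
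$\wh{\psi_t}$ with $\theta_i\cdot\nabla\wh{\psi_t}$ is real on the $i$-th wall.
No probability current crosses $\partial\Gamma$, so $\|U\psi_t\|$ is constant in
$t$. By (\ref{cone}) it equals $\|\psi\|$. Thus $U$ is an isometry.

For surjectivity it suffices to show that $U\Pi f=\wh f$ whenever
$\wh f\in C_0^\infty(\Gamma)$. Let $w=w_{i_1}\cdots w_{i_l}\neq1$ be a reduced
word and put $\nu_j=w_{i_1}\cdots w_{i_{j-1}}\theta_{i_j}$. These are the
positive roots made negative by $w^{-1}$ \cite[\S1.7]{Hum}, that is,
\[
\nu_j\cdot x>0>\nu_j\cdot wy\qquad\text{for all }x,y\in\Gamma .
\]
By (\ref{pi}), $\pi(w)f$ is $f(w^{-1}k)$ multiplied by factors of the form
\[
\frac{(\nu_j\cdot k)\tau-ic}{\nu_j\cdot k+ic}
=\tau-c(1+\tau)\int_0^\infty e^{ir\nu_j\cdot k-cr}dr ,
\]
the last term being absent if $c=0$. Hence $\wh{\pi(w)f}(x)$ is a superposition
of values $\wh f(y)$ with $wy=x+\nu$, where $\nu=\sum r_j\nu_j$ and $r_j\ge0$.
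If $x$ and $y$ both lay in $\Gamma$, we would get
$|\nu|^2=\nu\cdot wy-\nu\cdot x\le0$. Then $wy=x$, which is impossible for
$w\ne1$. So $\wh{\pi(w)f}$ vanishes on $\Gamma$.
\finprf

Extend $U\psi$ to a function $F$ on $\RR_+^n$ which is symmetric under
simultaneous permutations of labels and positions. Then
$\|\psi\|^2=\frac1{n!}\int|F|^2dx$. In this way $U$ identifies
$\bigoplus_n\cH^{(n)}$ with the ordinary Bose Fock space over
$L^2(\RR_+;\CC^2)=L^2(\RR)$. With this normalization, the canonical annihilation
field is
\begin{equation}
(\Psi_\alpha(x)F)(\xi)=F_\alpha(x,\xi).
\end{equation}
For $\psi\in\cD$, the function $F$ is smooth and rapidly decreasing, with all its
derivatives, in each ordering sector. It is continuous by (\ref{wall}).

\subsection{The quantum field}

The next lemma is the heart of the proof. Repeated labels $\beta_j,\beta,\gamma$
are summed.

\begin{lem}\label{key}
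For $x\ge0$ the contracted series satisfies, as a form on $\cD$,
\begin{equation}\label{ident}
u_\alpha(t,x)=e^{itH}U^{-1}\Psi_\alpha(x)\,Ue^{-itH}.
\end{equation}
\end{lem}
\prf The time dependence of $E_m$ amounts to replacing $\varphi,\psi$ by
$\varphi_t,\psi_t$, so we take $t=0$. Let $\varphi$ and $\psi$ have $n$ and
$n+1$ particles. We cut off both sides at $z>x$ and show that they obey the same
recursion.

\emph{The canonical field.} Let $\langle\cdot,\cdot\rangle_z$ be the scalar
product of the wave functions over $\Gamma\cap\{x_1<z\}$, with no cutoff on
$\cH^{(0)}$. By lemma \ref{unitary} it tends to $\langle\cdot,\cdot\rangle$ as
$z\to\infty$. Clearly
\begin{equation}\label{dz}
\partial_z\langle\chi,\chi'\rangle_z
=\langle b_\gamma(z)\chi,b_\gamma(z)\chi'\rangle_z .
\end{equation}
Put $Q_z(\varphi,\psi)=\langle\varphi,U^{-1}\Psi_\alpha(x)U\psi\rangle_z$.
Fixing the \emph{largest} argument of $F$ is the same as applying $b$ to $\psi$.
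Hence
\begin{equation}\label{rec}
\partial_zQ_z(\varphi,\psi)=Q_z(b_\gamma(z)\varphi,b_\gamma(z)\psi),\qquad
\lim_{z\downarrow x}Q_z(\varphi,\psi)=\langle\varphi,b_\alpha(x)\psi\rangle_x .
\end{equation}
These relations determine $Q_z$ by induction on $n$, the derivative being zero
for $n=0$.

\emph{The series.} Use $(p-q-i0)^{-1}=i\int_0^\infty e^{-i(p-q)s}ds$, with a
variable $s_j$ for $p_j-q_{j-1}$ and a variable $r_j$ for $p_j-q_j$. Then
$(-g)^m\langle\varphi,u_\alpha^{(m)}\psi\rangle$ is the limit as $z\to\infty$ of
\[
I_m=g^m\!\int\! ds\,dr\,\big\langle b_{\beta_m}(v_m)\cdots b_{\beta_1}(v_1)\varphi,\
b_{\beta_m}(y_m)\cdots b_{\beta_1}(y_1)b_\alpha(y_0)\psi\big\rangle_z .
\]
Here
\[
v_j=x+s_j+r_j,\qquad y_j=x+r_j+s_{j+1},\qquad r_0=s_{m+1}=0,
\]
and the integral runs over those $s,r\in\RR_+^m$ for which all $v_j$ and $y_j$
are below $z$. The limits are justified by the rapid decrease of $\wh\varphi$ in
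the $v_j$. It remains to show that $\sum_mI_m$ satisfies (\ref{rec}). The initial
condition holds because only $I_0$ survives as $z\downarrow x$.

\emph{The telescoping sum.} Let $J^m_{i,j}$ be $I_m$ with $b_\gamma(z)$ inserted
in both strings of operators, so that $i$ operators stand to its right in the
first string and $j$ in the second. We must prove
$\partial_z\sum I_m=\sum J^m_{0,0}$. By (\ref{dz}), differentiating the scalar
product in $I_m$ gives $J^m_{m,m+1}$. We combine this term with those coming from
the moving faces of the domain of $I_{m+1}$. Since $y_0<v_1$ and
$y_{m+1}<v_{m+1}$, these faces are the following (we write $\beta_0=\alpha$).
\begin{itemize}
\item $v_j=z$, with $1\le j\le m+1$. Here $y_{j-1}+y_j=y'+z$, where
$y'=x+r_{j-1}+s_{j+1}$. The variables other than $s_j,r_j$ range over the domain
of $I_m$, with $y'$ in place of the pair $y_{j-1},y_j$. The remaining variable
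$y_{j-1}$ runs from $y'$ to $z$. By (\ref{ex}), this integration and one factor
$g$ turn $b_{\beta_j}(y_j)b_{\beta_{j-1}}(y_{j-1})$ into
$[b_{\beta_{j-1}}(y'),b_{\beta_j}(z)]$. The face contributes
$J^m_{j-1,j-1}-J^m_{j-1,j}$.
\item $y_j=z$, with $1\le j\le m$. Here $v_j+v_{j+1}=v'+z$, where
$v'=x+s_j+r_{j+1}$. The variables other than $r_j,s_{j+1}$ range over the domain
of $I_m$, and $v_j$ runs from $v'$ to $z$. Now (\ref{ex}) turns
$b_{\beta_{j+1}}(v_{j+1})b_{\beta_j}(v_j)$ into
$[b_{\beta_{j+1}}(v'),b_{\beta_j}(z)]$. The face contributes
$J^m_{j-1,j}-J^m_{j,j}$.
\end{itemize}
In both cases the Jacobian is $1$ and $\beta_j$ plays the role of $\gamma$. Taken
in the order $v_1,y_1,v_2,\dots,v_{m+1}$, the faces add up to
$J^m_{0,0}-J^m_{m,m+1}$. Adding $J^m_{m,m+1}$ and summing over $m$ completes the
proof.
\finprf

We now unfold, $\Phi(t,\alpha x)=u_\alpha(t,x)$, and set
$\Phi(t,f)=\int\bar f(x)\Phi(t,x)dx$. The following theorem replaces
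\cite[Theorems 3.6--3.9]{CMR}.

\begin{theo}\label{main}
Let $g,\eta\ge0$ and let $\Phi$ be the contracted series.

(i) For $f\in L^2(\RR)$, the forms $\Phi(t,f)$ and $\Phi^\dagger(t,f)$ define
Hermitian conjugate operators on the space of all finite-particle vectors. They
satisfy $\Phi(t,f)\Omega=0$ and
\[
[\Phi(t,f_1),\Phi(t,f_2)]=0,\qquad
[\Phi(t,f_1),\Phi^\dagger(t,f_2)]=\langle f_1,f_2\rangle .
\]

(ii) The vectors $\Phi^\dagger(t,f_1)\cdots\Phi^\dagger(t,f_n)\Omega$, where the
$f_j\in C_0^\infty(\RR\setminus\{0\})$ have supports ordered by $|x|$, span a
dense subspace of $\cH^{(n)}$.

(iii) For all $\varphi,\psi\in\cD$, the function
$\langle\varphi,\Phi(t,x)\psi\rangle$ satisfies the impurity conditions and, for
$x\neq0$,
\begin{equation}\label{qeq}
(i\partial_t+\partial_x^2)\langle\varphi,\Phi(t,x)\psi\rangle
=2g\sum_{y=\pm x}\langle\Phi(t,y)\varphi,\Phi(t,y)\Phi(t,x)\psi\rangle .
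\end{equation}
\end{theo}
\prf By (\ref{ident}), statement (i) is the usual one for the canonical field.
The vectors in (ii) correspond to product functions with ordered supports, which
are total in $L^2(\Gamma;(\CC^2)^{\otimes n})$.

For (iii), let $G$ and $F$ be the symmetric wave functions of $\varphi_t$ and
$\psi_t$, with $n$ and $n+1$ particles. Then
\begin{equation}\label{me}
\langle\varphi,u_\alpha(t,x)\psi\rangle
=\frac1{n!}\int_{\RR_+^n}\bar G(\xi)\cdot F_\alpha(x,\xi)\,d\xi .
\end{equation}
By (\ref{wall}) for the last wall, $F$ satisfies (\ref{fbc}) in each variable.
Dominated convergence transfers this property, and the decay at infinity, to
(\ref{me}).

By (\ref{wall}) for the other walls, $(\partial_i-\partial_j)F$ jumps by $2gF$
across $x_i=x_j$. Hence, as distributions in the open orthant,
\[
(i\partial_t+\Delta)F=2g\sum_{i<j}\delta(x_i-x_j)F,
\]
and likewise for $G$. Apply $i\partial_t+\partial_x^2$ to (\ref{me}) and use
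Green's formula in $\xi$. The boundary terms at $\xi_j=0$ cancel by (\ref{fbc}).
The terms $\delta(\xi_i-\xi_j)$ cancel between $F$ and $G$. There remain the $n$
equal terms containing $\delta(x-\xi_j)$, whose sum is
$2g\langle\Psi_\beta(x)G,\Psi_\beta(x)\Psi_\alpha(x)F\rangle$. This expression
and the time derivative of (\ref{me}) are continuous, so (\ref{qeq}) holds
pointwise.
\finprf

\textbf{Remark:} Suppose that $\varphi,\psi$ take their values in the tensor
powers of $\ve$, or both in those of $\vo$. Then the two terms in (\ref{qeq})
coincide. On these even and odd sectors one obtains the original equation
(\ref{nls}), with coupling $2g$.

\subsection{The equation without the mirror term}

If no explicit formula is required, a standard argument solves the original
problem on all sectors. On symmetric functions in $H^1(\RR^n)$ consider the form
\[
{\mathfrak q}(F,F)=\frac1{n!}\int\Big(|\nabla F|^2
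+2g\sum_{i<j}\delta(x_i-x_j)|F|^2+2\eta\sum_i\delta(x_i)|F|^2\Big)dx .
\]
It is nonnegative, and closed by the trace theorem. Let $H'$ be the associated
operator on the Bose Fock space over $L^2(\RR)$. The field
$\Psi(t,x)=e^{itH'}\Psi(x)e^{-itH'}$ is canonical and has a cyclic vacuum by
construction.

\begin{prop}\label{forms}
For finite-particle $\varphi,\psi$ in the domain of $H'$, the function
$m=\langle\varphi,\Psi(t,x)\psi\rangle$ satisfies the impurity conditions.
Moreover $(i\partial_t+\partial_x^2)m=2gN$ in $L^2(\RR_\pm)$, where
$N=\langle\Psi(t,x)\varphi,\Psi(t,x)^2\psi\rangle$.
\end{prop}
\prf Here $\varphi_t,\psi_t$ evolve with $H'$. As functions of $x$, we have
$m\in H^1(\RR)$, $\partial_tm\in L^2$ and, by the trace theorem, $N\in L^2$. In
particular $m$ is continuous and vanishes at infinity. For $f\in H^1(\RR)$, the
operators $\Psi(f)$ and $\Psi^\dagger(f)$ preserve finite-particle $H^1$
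vectors, and
\begin{align*}
i\partial_t\int\bar fm\,dx
&={\mathfrak q}(\Psi^\dagger(f)\varphi_t,\psi_t)
-{\mathfrak q}(\varphi_t,\Psi(f)\psi_t)\\
&=\int\big(\bar f'\,\partial_xm+2g\bar fN\big)dx+2\eta\bar f(0)\,m(t,0),
\end{align*}
because all terms not involving the argument of $f$ cancel. Test functions
supported away from $0$ give the equation, and hence $m\in H^2(\RR_\pm)$.
Integration by parts for general $f$ then gives the jump in (\ref{bc}).
\finprf

\section{Scattering theory\label{sc}}

We return to the field of theorem \ref{main}. Let
$h_j\in C_0^\infty(\RR;\CC^2)$ and $h=h_1\otimes\cdots\otimes h_n$. Let $f_j^t$
be the restriction to $\RR_+$ of the free wave packet
$\int e^{ikx-ik^2t}h_j(k)$, viewed in $L^2(\RR)$ by unfolding. Since
$\langle\Pi h,\psi\rangle=\int_{\RR^n}\bar h\cdot\psi$ for $\psi\in\cH^{(n)}$, we
have $a^\dagger(h_1)\cdots a^\dagger(h_n)\Omega=\Pi h$.

\begin{theo}
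If $h$ is supported in $\pm\Gamma$, then, in norm,
\[
\lim_{t\to\pm\infty}\Phi^\dagger(t,f_1^t)\cdots\Phi^\dagger(t,f_n^t)\Omega
=a^\dagger(h_1)\cdots a^\dagger(h_n)\Omega .
\]
For each sign, these vectors span a dense subspace of $\cH^{(n)}$.
\end{theo}
\prf Let $h^{\rm sym}$ be the sum of the $n!$ tensor products obtained by
permuting the $h_j$. By (\ref{ident}), $Ue^{-itH}$ maps the difference of the two
vectors to the restriction to $\Gamma$ of the free wave with data
$h^{\rm sym}-\Pi h$. These data vanish on $\pm\Gamma$, where both terms equal
$h$. The limit now follows from (\ref{cone}). Density follows from $\Pi h=h$ on
$\pm\Gamma$.
\finprf

Incoming and outgoing data are thus the restrictions of $\psi$ to $-\Gamma$ and
$\Gamma$. They are related by $\psi=\pi(-1)\psi$. The scattering matrix is
therefore a unitary product of $n$ factors $B$ and $n(n-1)$ factors $Y$.

\section{Discussion and conclusions\label{di}}

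The exchange factor of \cite{CMR} makes particles on opposite sides of the
impurity scatter, whereas the separated series treats the two sides
independently. Theorem \ref{qfalse} shows that this combination violates
continuity at the origin. In the mirror model both ingredients describe the same
interaction, and all properties of the field follow from the single identity
(\ref{ident}). We have not obtained an explicit solution of (\ref{nls}) with the
conditions (\ref{bc}) outside the even and odd sectors, and we do not claim that
one exists.

\appendix
\section{Proof of theorem \ref{cltrue}}

\emph{Convergence and decay.} Absorb the phase $e^{ikx-ik^2t}$ into $\lambda$.
Then
\[
u^{(n)}=\int K^n\lambda,\qquad Kf=-\lambda\;\cC(\bar\lambda\cdot\cC f).
\]
Since $\cC$ has norm $\frac12$ on $L^2$, we have
$\|K\|\le\frac14\sup|\lambda|^2$. The last integration is bounded by the
Cauchy--Schwarz inequality, so the series converges uniformly in $(t,x)$. A
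derivative produces $2n+1$ terms, in each of which one $\lambda$ is multiplied by
a power of $k$. Hence the differentiated series converge too. The same bounds
apply to the separated series.

Now take as integration variables the $2n$ denominators and the total momentum
$\kappa=\sum q_j-\sum p_j$. This exhibits $u^{(n)}(t,\cdot)$ as the Fourier
transform of a Schwartz function of $\kappa$. By uniform convergence, $u$
vanishes at infinity.

\emph{The equation.} This is the computation of Rosales. The operator
$i\partial_t+\partial_x^2$ multiplies $E_n$ by
\[
\sum q_j^2-\sum p_j^2-\kappa^2=-2\sum_{1\le i\le j\le n}(p_i-q_{i-1})(p_j-q_j),
\]
an identity which follows by induction on $n$. The term $(i,j)$ cancels two
denominators and splits the integral into
$u^{(i-1)}\,(\bar u^{(j-i)}\cdot u^{(n-j)})$. Summing gives
$(i\partial_t+\partial_x^2)u=2g(\bar u\cdot u)u$, which is (\ref{mirror}).

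\emph{The conditions at $x=0$.} Let $\rho=k-i\eta$ and
$\omega\in\{1,\rho,\bar\rho\}$. A function $f$ is of type $\omega\,\odd$ if
$f/\omega$ is odd for $k\ne0$, or equivalently if $\bar\omega f$ is odd. Type
$\omega\,\even$ is defined in the same way. By (\ref{cauchy}),
$\bar\omega\,\cC f-\cC(\bar\omega f)$ is constant. So $\cC$ maps type
$\omega\,\odd$ to type $\omega\,\even$.

Write vectors in the basis $\ve,\vo$. Relation (\ref{rt}) says that $\lambda$ has
type $(\rho\,\odd,\odd)$, and the phase $e^{-ik^2t}$ does not change this. The
operator $K$ preserves two types:
\[
\begin{array}{c|c|c|c}
f&\cC f&\bar\lambda\cdot\cC f&Kf\\ \hline
(\rho\,\odd,\ \odd)&(\rho\,\even,\ \even)&\odd&(\rho\,\odd,\ \odd)\\
(\odd,\ \bar\rho\,\odd)&(\even,\ \bar\rho\,\even)&\bar\rho\,\odd&
(\odd,\ \bar\rho\,\odd)
\end{array}
\]
By the first row, the $\vo$-component of $\int K^n\lambda$ vanishes. This is the
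first condition in (\ref{fbc}). Next, $\kappa=q_n-\sum_j(p_j-q_{j-1})$ gives
\[
(\partial_x-\eta)u^{(n)}=i\int K^n(\bar\rho\lambda)
-i\sum_{j=1}^nu^{(j-1)}\int\bar\lambda\cdot\cC K^{n-j}\lambda .
\]
At $x=0$ the integrals in the sum vanish by the first row. The $\ve$-component of
the first integral vanishes by the second row. This is the second condition in
(\ref{fbc}).
\finprf

\end{document}
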